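\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\st}{{\rm st}}
\newcommand{\cl}{{\rm cl}\,}
\newcommand{\Int}{{\rm Int}\,}
\newcommand{\id}{{\rm id}}
\newcommand{\lo}{\longrightarrow}
\newcommand{\U}{{\cal U}}
\newcommand{\V}{{\cal V}}
\newcommand{\pf}[1]{\noindent{\bf #1.}\ }
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}

\title{Characterizing N\"obeling manifolds of arbitrary weight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
N\"obeling manifolds of dimension $n$ and of any given weight are shown to be classified by their $n$-homotopy type, as conjectured by Bell and Nag\'orko. We also obtain $Z$-set unknotting with linear control and a characterization of Nagata's universal space by the discrete cells property.
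\bigskip\\
{\bf Math. Subj. Class.:} 55M10, 54F45, 54F65.
\end{abstract}

\section{Introduction}

Fix an integer $n\geq 1$ and an infinite cardinal $\kappa$. Maps and pseudometrics are continuous, $\dim$ is the covering dimension, and complete means completely metrizable. We call a non-empty complete space $X$ of $\dim\leq n$ and weight $\leq\kappa$ a {\em N\"obeling manifold} (of dimension $n$ and weight $\kappa$) if it has the following two properties:

(i) $X$ is an ANE$(n)$: maps into $X$ from closed subsets of metrizable spaces of $\dim\leq n$ extend over neighborhoods (equivalently, $X$ is $LC^{n-1}$);

(ii) $X$ has the $\kappa$-discrete $n$-cells property: for every open cover $\U$ of $X$, every map into $X$ from a topological sum of $\kappa$ cubes $I^n$ is $\U$-close to a map under which the images of the cubes form a discrete family.

A {\em N\"obeling space} is an $(n-1)$-connected N\"obeling manifold. A {\em weak $n$-equivalence} is a map inducing bijections on $\pi_k$ for all $k<n$ and all base points. Every $n$-homotopy equivalence is such a map. Our main result is:

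\begin{theorem}\label{char}
Two N\"obeling manifolds of dimension $n$ and weight $\kappa$ are homeomorphic if and only if there is a weak $n$-equivalence between them. In particular, all N\"obeling spaces of dimension $n$ and weight $\kappa$ are homeomorphic.
\end{theorem}

For $\kappa=\omega$ the assertion about spaces is the theorem of Levin \cite{lev}. It was obtained independently by Ageev \cite{ag} and Nag\'orko \cite{nag}, after the case $n=1$ had been settled in \cite{klt}. The assertion about separable manifolds is due to Nag\'orko \cite{nag}. Characterizations valid for all weights were known in dimension $0$ (Stone \cite{stone}) and in infinite dimension (Toru\'nczyk \cite{tor}). For uncountable $\kappa$, N\"obeling spaces were constructed by Chigogidze and Valov \cite{cv}, and N\"obeling manifolds by Bell and Nag\'orko \cite{bn}, who conjectured Theorem \ref{char}. In place of (ii) their conjecture assumes strong universality: every map from a complete space of $\dim\leq n$ and weight $\leq\kappa$ can be approximated by closed embeddings. This clearly implies (ii). We do not use the separable theory, so that case gets a new proof as well.

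There is a classical model. Let $H(\kappa)$ be the metric hedgehog with $\kappa$ spines of length $1$. Let $\nu^n_\kappa\subset H(\kappa)^\omega$ consist of the points with at most $n$ coordinates at a positive rational distance from the origin. This is Nagata's universal $n$-dimensional space of weight $\kappa$, see \cite[Section 4.2]{eng}.

\begin{theorem}\label{model}
The space $\nu^n_\kappa$ is a N\"obeling space, and every N\"obeling manifold is homeomorphic to an open subset of it. Conversely, every non-empty metrizable space of weight $\leq\kappa$ that is locally homeomorphic to $\nu^n_\kappa$ is a N\"obeling manifold.
\end{theorem}

We derive Theorem \ref{char} from a controlled statement. Let $Y$ carry a pseudometric $d$. Two maps into $Y$ are $\epsilon$-close if the distance between them is everywhere $\leq\epsilon$. An $\epsilon$-homotopy is a homotopy whose tracks have diameter $\leq\epsilon$. The pull-back of $d$ by a map $f$ is denoted by $f^*d$. Every open cover of a metrizable space is refined by the sets of diameter $\leq1$ for a suitable pseudometric, so control by covers and control by pseudometrics are interchangeable.

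A {\em problem} $(\gamma,\alpha)$ for a map $f:X\lo Y$ consists of a compact polyhedral pair $(P,Q)$ with $\dim P\leq n$ and maps $\gamma:Q\lo X$, $\alpha:P\lo Y$ with $f\gamma=\alpha|Q$. A {\em lift} is an extension $\beta:P\lo X$ of $\gamma$. It is an {\em $\epsilon$-solution} if $f\beta$ is $\epsilon$-homotopic to $\alpha$ rel $Q$. We say that $f$ is
\begin{itemize}
\item {\em $\epsilon$-soft} ({\em $\V$-soft}, for an open cover $\V$ of $Y$) if every problem has a lift $\beta$ with $f\beta$ $\epsilon$-close ($\V$-close) to $\alpha$;
\item {\em $\epsilon$-connected} if every problem has an $\epsilon$-solution;
\item an {\em $\epsilon$-equivalence} if it is $\epsilon$-soft and every problem with $\dim P<n$ has an $\epsilon$-solution.
\end{itemize}
A closed set $F\subset X$ is a {\em $Z$-set} if $\id_X$ is approximable by maps into $X\setminus F$. From now on all N\"obeling manifolds have dimension $n$ and weight $\kappa$. The letter $C$ stands for constants that depend only on $n$ and may change from one occurrence to the next.

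\begin{theorem}\label{unknot}{\bf (Unknotting Theorem)}
Let $X$ and $Y$ be N\"obeling manifolds, $\rho$ a pseudometric on $Y$, $\epsilon>0$, and $f:X\lo Y$ an $\epsilon$-equivalence that maps a (possibly empty) $Z$-set $F$ homeomorphically onto a $Z$-set. Then $f$ is $C\epsilon$-close to a homeomorphism that agrees with $f$ on $F$.
\end{theorem}

In Section \ref{sec2} we deduce this from the following theorem, which is proved in Section \ref{sec4}.

\begin{theorem}\label{soft}{\bf (Softening Theorem)}
Let $X$ and $Y$ be N\"obeling manifolds, $\rho$ a pseudometric on $Y$, $f:X\lo Y$ a $1$-equivalence and $F$ a $Z$-set in $X$. Then for every open cover $\V$ of $Y$ the map $f$ is $C$-close to a $\V$-soft map that agrees with $f$ on $F$.
\end{theorem}

For $\rho=0$ the $1$-equivalences are exactly the weak $n$-equivalences. Indeed, surjectivity on $\pi_k$ and injectivity on $\pi_{k-1}$ solve the problems on $k$-cells for $k<n$, injectivity on $\pi_{n-1}$ provides lifts over $n$-cells, and the converse is clear. Thus Theorem \ref{unknot} implies Theorem \ref{char}. It also shows that a homeomorphism between $Z$-sets extends to a homeomorphism of the manifolds whenever it extends to a weak $n$-equivalence.

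Together with Propositions \ref{lift} and \ref{inverse}(a), Theorem \ref{unknot} gives the local forms too. For every open cover $\U$ of $Y$ there is an open cover $\V$ such that every $\V$-soft map from a N\"obeling manifold to $Y$ is $\U$-close to a homeomorphism, and every homeomorphism between $Z$-sets of $Y$ that is $\V$-close to the inclusion extends to a homeomorphism $\U$-close to $\id_Y$. For $\kappa=\omega$ these statements are in \cite{cn,lev,nag}.

Several ideas below have earlier sources. Theorem \ref{soft} is a relative of the Bestvina--Walsh theorem on $UV^k$-maps and of its controlled form for compact ENRs, due to Bryant, Ferry and Mio \cite{bfm}. The notion of an $\epsilon$-connected map comes from that work. So does the plan of adding cells to the domain and then mapping the domain onto the enlarged space. Cell trading is Whitehead's \cite{cohen}. Embedded polyhedra and retractions onto them play a similar role in \cite{nag}, and the nested neighborhoods of \ref{layers} resemble those in \cite[Section 4]{lev}. The passage from Theorem \ref{soft} to Theorem \ref{unknot} is an approximate back-and-forth argument of the usual kind.

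\section{Unknotting and universality theorems}\label{sec2}

As in \cite{lev}, $\st^k\V$ is the $k$-times iterated star of a cover. We write $\V\prec_{n-1}\U$ if every $V\in\V$ lies in some $U\in\U$ in which all maps of spheres of $\dim<n$ into $V$ are null-homotopic.

Complexes carry the weak topology. CW complexes are neighborhood extensors for metrizable spaces \cite{cauty}. If $K$ is a simplicial complex of $\dim\leq n$ with at most $\kappa$ simplexes, then $K_m$ denotes $K$ with the metric topology. It is a complete ANR of $\dim\leq n$ and weight $\leq\kappa$. The identity $K\lo K_m$ is continuous, and there is a map $\iota:K_m\lo K$ taking each simplex into itself \cite{dowker}.

The first two propositions are standard (compare \cite{cn}).

\begin{proposition}\label{lift}
For every open cover $\U$ of an ANE$(n)$-space $Y$ there is an open cover $\V$ with the following property. Let $f:W\lo Y$ be a $\V$-soft map from an ANE$(n)$ or a CW complex. Let $A$ be closed in a metrizable space $Z$ of $\dim\leq n$, and let $\alpha:Z\lo Y$ and $\gamma:A\lo W$ be maps with $f\gamma$ $\V$-close to $\alpha|A$. Then $\gamma$ extends to $\beta:Z\lo W$ with $f\beta$ $\U$-close to $\alpha$.
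\end{proposition}
\pf{Proof} Since $Y$ is $LC^{n-1}$, there is a chain of open covers $\V_0,\dots,\V_m$, as long as we like, with $\st^3\V_i\prec_{n-1}\V_{i+1}$ and with $\V_m$ refining $\U$. Put $\V=\V_0$. The softness of $f$ gives

\smallskip
$(*)$ every point of $Y$ is $\V_0$-close to a point of $f(W)$, and $f^{-1}(\st^2\V_i)\prec_{n-1}f^{-1}(\V_{i+2})$.
\smallskip

\noindent If $m$ is large in terms of $n$, then $(*)$ is all that the classical argument of Kuratowski and Dugundji \cite[Chapter V]{hu} requires. Replace $Z\setminus A$ by the nerve, of $\dim\leq n$, of a fine canonical cover. Extend $\gamma$ over a subcomplex that forms with $A$ a small neighborhood of $A$. Then extend over the other simplexes by induction on dimension, moving a bounded number of places along the chain at each step. \eop

For $f=\id_Y$ the proposition says that a small perturbation of $\alpha|A$ extends to a small perturbation of $\alpha$.

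\begin{proposition}\label{inverse}
For every pseudometric $d$ on an ANE$(n)$-space $Y$ there is an open cover $\V$ such that for every $\V$-soft map $f:W\lo Y$ from an ANE$(n)$ or a CW complex:

{\rm (a)} every map $\V$-close to $f$ is a $1$-equivalence;

{\rm (b)} if $\dim Y\leq n$, then every section of $f$ over a closed set extends to a map $g:Y\lo W$ such that $fg$ is $1$-close to $\id_Y$ and $g$ is a $1$-equivalence with respect to $f^*d$.
\end{proposition}
\pf{Proof} We apply Proposition \ref{lift} several times, with successively finer covers.

(a) Apply it to $\id_Y$ and the pair $(P\times I,\,P\times\partial I\cup Q\times I)$. It shows that for $\dim P<n$ sufficiently close maps $P\lo Y$ that agree on $Q$ are $1$-homotopic rel $Q$. Applied to $f$, it shows that maps $\V$-close to $f$ are as soft as we wish if $\V$ is fine enough.

(b) Extend the section to a map $g$ with $fg$ very close to $\id_Y$, and let $(\gamma,\alpha)$ be a problem for $g$. Since $\gamma$ is close to $fg\gamma=f\alpha|Q$, it extends to a map $\beta$ close to $f\alpha$. Then $fg\beta$ is close to $f\alpha$. If $\dim P<n$, apply Proposition \ref{lift} to $f$ and to the constant homotopy of $f\alpha$. This joins $g\beta$ to $\alpha$ by a homotopy rel $Q$ whose tracks have small images under $f$. \eop

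\pf{Proof of Theorem \ref{unknot}, assuming Theorem \ref{soft}} Rescale $\rho$ so that $\epsilon=1$, and let $C_0$ be the constant of Theorem \ref{soft}. Put $X_k=Y$ for even $k$ and $X_k=X$ for odd $k$. Call a map $X\lo Y$ or $Y\lo X$ admissible if it extends $f|F$ or $(f|F)^{-1}$ respectively. For a metric $d$ on $X_k$, let $\V(d)$ be the cover that Proposition \ref{inverse} assigns to $(C_0+1)d$.

Take complete metrics $d_{-1}$ on $X$ and $d_0\geq\rho$ on $Y$. Theorem \ref{soft} gives an admissible $\V(d_0)$-soft map $f_0:X_1\lo X_0$ which is $C_0$-close to $f$ with respect to $\rho$. Suppose that $d_k$ and an admissible $\V(d_k)$-soft map $f_k:X_{k+1}\lo X_k$ have been constructed. Define
$$d_{k+1}=2(f_k^*d_k+d_{k-1}).$$
By Proposition \ref{inverse}(b) there is an admissible $g:X_k\lo X_{k+1}$ such that $d_k(f_kg,\id)\leq 1/(C_0+1)$ and $g$ is a $1$-equivalence with respect to $(C_0+1)f_k^*d_k$. Applying Theorem \ref{soft} to $g$, we get an admissible $\V(d_{k+1})$-soft map $f_{k+1}:X_{k+2}=X_k\lo X_{k+1}$ with
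$$d_k(f_kf_{k+1},\id)\leq1.$$
It follows that
$$d_k(f_{k+2},f_k)\leq d_k(f_{k+2},f_kf_{k+1}f_{k+2})+d_k(f_kf_{k+1}f_{k+2},f_k)\leq 1+\tfrac12 .$$
Since $d_{k+2}\geq2d_k$, the sequence $f_k,f_{k+2},f_{k+4},\dots$ converges uniformly to an admissible map $h_k$. This map depends only on the parity of $k$, and $d_k(h_k,f_k)\leq3$. Hence
$$d_k(h_kh_{k+1},\id)\leq d_k(h_kh_{k+1},f_kh_{k+1})+d_k(f_kh_{k+1},f_kf_{k+1})+1\leq 3+\tfrac32+1 .$$
Letting $k\to\infty$ through each parity, we see that $h_0$ and $h_1$ are mutually inverse. The homeomorphism $h_0$ is admissible and $(C_0+3)$-close to $f$. \eop

\begin{proposition}\label{complex}
Let $Y$ be an ANE$(n)$ of $\dim\leq n$ and weight $\leq\kappa$ with a pseudometric $d$. There are a simplicial complex $K$ of $\dim\leq n$ with at most $\kappa$ simplexes, a $1$-soft map $\phi:K\lo Y$ and a map $\psi:Y\lo K$ such that $\phi\psi$ is $1$-close to $\id_Y$ and, with respect to $\phi^*d$, all simplexes have diameter $\leq1$ and $\psi$ is a $1$-equivalence.
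\end{proposition}
\pf{Proof} By Proposition \ref{inverse}(b) it suffices to construct, for a given open cover $\U$, a $\U$-soft map $\phi$ whose images of simplexes refine $\U$. Choose $\V_0,\dots,\V_m$ as in the proof of Proposition \ref{lift}, each with at most $\kappa$ members, all non-empty. Let $\Sigma$ be the $\Delta$-complex of all singular simplexes of $Y$ contained in members of $\V_0$, and let $\phi:\Sigma\lo Y$ be the evaluation. For an open set $O$, let $\Sigma(O)$ be the subcomplex formed by the simplexes contained in $O$. By the theorem on small singular simplexes, $\Sigma(O)\lo O$ is a weak homotopy equivalence.

Let $O$ range over the members of all the $\V_i$. Let $K_0$ consist of one vertex from each $\Sigma(O)$. Given $K_j$, consider every $O$ and every homotopy class of maps of spheres of $\dim<n$ into $K_j\cap\Sigma(O)$ that is trivial in $\Sigma(O)$. For each of them add to $K_j$ a finite subcomplex of $\Sigma(O)^{(n)}$ carrying a null-homotopy, and call the result $K_{j+1}$. At most $\kappa$ simplexes are added at each step. Put $K=\bigcup K_j$.

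Let $G\in\st^2\V_i$. A sphere of $\dim<n$ in $K\cap\phi^{-1}(G)$ lies in $\Sigma(\st(G,\V_0))$. It is therefore null-homotopic in $\Sigma(O)$, and hence in $K\cap\Sigma(O)$, for some $O\in\V_{i+1}$ that depends only on $G$. Thus $\phi|K$ satisfies $(*)$ and is $\U$-soft. Two barycentric subdivisions make $K$ simplicial. \eop

The next proposition shows that (ii) is equivalent to strong universality. For Polish spaces this is known, see \cite[Section 2]{acr}. The category argument follows \cite{tor}.

\begin{proposition}\label{univ}
Let $X$ be a N\"obeling manifold and let $F\subset X$ be a $Z$-set or a compact set. Every map into $X$ from a complete space $Z$ of $\dim\leq n$ and weight $\leq\kappa$ can be approximated by closed embeddings into $X$ whose images miss $F$.
\end{proposition}
\pf{Proof} By Proposition \ref{complex}, $\id_X$ can be approximated by compositions $X\lo K_m\lo X$. All perturbations below are extended from closed sets by Proposition \ref{lift}.

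Let $L$ be a topological sum of $\kappa$ copies $L_\lambda$ of $K_m$, and let $\phi:L\lo X$ be a map. Say that $\phi$ separates sets $A,A'\subset L$ if every point of $X$ has a neighborhood which, for no $\lambda\neq\mu$, meets both $\phi(A\cap L_\lambda)$ and $\phi(A'\cap L_\mu)$. Passing to star refinements, we see that this property survives small perturbations of $\phi$ and the replacement of $A,A'$ by small neighborhoods.

We arrange, by induction on $k+l$, that $\phi$ separates the skeleta $L^{(k)}$ and $L^{(l)}$. Let $k\leq l$. There are open neighborhoods $M$ of $L^{(k-1)}$ and $M'$ of $L^{(l-1)}$, equal if $k=l$, such that $\phi$ separates $M$ from $L^{(l)}$ and $L^{(k)}$ from $M'$. The compact sets $\Delta\setminus M$ with $\dim\Delta=k$ and $\Delta\setminus M'$ with $\dim\Delta=l$ form a discrete family in $L$. By (ii), applied to the maps $\phi|\Delta$, a small perturbation makes their images a discrete family. This completes the inductive step. In the end the family $\{\phi(L_\lambda)\}$ is discrete.

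Consequently, for any discrete family $\{Z_\lambda\}$ of closed subsets of $Z$, the maps $\alpha:Z\lo X$ with $\{\alpha(Z_\lambda)\}$ discrete form a dense set in the limitation topology, that is, the topology of $\U$-closeness. This set is open, and the limitation topology has the Baire property \cite{tor}. Give $Z$ a complete metric. By Ostrand's theorem \cite{ost}, for each $j$ there are $2n+1$ discrete families of closed sets of diameter $\leq1/j$ such that every point of $Z$ is covered by at least $n+1$ of the families. Any two points are then covered by a common family. A generic $\alpha$ takes all these families to discrete ones. Hence every point of $X$ has neighborhoods with preimages of diameter $\leq1/j$ for all $j$, and $\alpha$ is a closed embedding.

It remains to approximate $\id_X$ by maps $q$ with $\cl q(X)\cap F=\emptyset$, since a closed embedding sufficiently close to $q\alpha$ misses $F$. If $F$ is compact, approximate the projection $X\times\mathbb N\lo X$ by a closed embedding. One of the copies of $X$ then misses $F$.

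If $F$ is a $Z$-set, we perturb $\phi:K_m\lo X$ so that $\cl\phi(K^{(k)})$ misses $F$, by induction on $k$. Take an open neighborhood $M$ of $K^{(k-1)}$ with $\cl\phi(M)\cap F=\emptyset$. Make the images of the sets $\Delta\setminus M$, $\dim\Delta=k$, a discrete family as above. Then push each of them off $F$ by a move so small that the family stays discrete. If the whole perturbation is small, then $\cl\phi(M)$ still misses $F$. \eop

\pf{Proof of Theorem \ref{model}} Write $\nu=\nu^n_\kappa$ and $M=H(\kappa)^\omega$. Then $M\cong\ell_2(\kappa)$, and its non-empty open subsets satisfy (ii) \cite{tor}. The set $M\setminus\nu$ is a countable union of closed sets, each given by prescribing positive distances from the origin for $n+1$ coordinates. A map of a compact polyhedron $P$ of $\dim\leq n$ can be moved off such a set by sliding slightly along the spines. By Baire's theorem, every map $(P,Q)\lo(M,\nu)$ is approximable rel $Q$ by maps into $\nu$.

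Hence $\nu$ is $(n-1)$-connected and $LC^{n-1}$. Also, for a non-empty open $O\subset M$, the inclusion $O\cap\nu\subset O$ is a weak n-equivalence and is $\V$-soft for every $\V$. An open cover of $O\cap\nu$ is the trace of an open cover of an open set $O'\supset O\cap\nu$, and a discrete family of cells in $O'$ can be pushed into $\nu$ so that it stays discrete. So the $G_\delta$-set $O\cap\nu$ is a N\"obeling manifold.

Let $X$ be a N\"obeling manifold. Proposition \ref{complex} with $d=0$ gives a weak $n$-equivalence $X\lo K$. The space $K_m\times M$ is an $\ell_2(\kappa)$-manifold \cite{tor}, so it is homeomorphic to an open set $O\subset M$ \cite{hs}. We obtain a weak $n$-equivalence $X\lo O$. By Proposition \ref{lift} it is close, hence homotopic, to a map into $O\cap\nu$. Theorem \ref{char} gives $X\cong O\cap\nu$.

Finally, let $X$ be of weight $\leq\kappa$ and locally homeomorphic to $\nu$. Completeness, $\dim\leq n$ and (i) are local properties. The space $X$ is a union of open sets $U_0,\dots,U_n$, each a topological sum of open subsets of $\nu$ and so a N\"obeling manifold. Let $\{A_i\}$ be a closed shrinking of this cover. Given $\kappa$ cells in $X$, use Propositions \ref{univ} and \ref{lift} to perturb them to a closed embedding on the preimage of a closed neighborhood of $A_i$ lying in $U_i$. The family of cells is then discrete at the points of $A_i$. This survives small perturbations, so doing it for $i=0,\dots,n$ in turn proves (ii). \eop

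\section{Auxiliary constructions and properties}

A space given with a map to a pseudometric space is measured by the pulled-back pseudometric. Since pseudometrics can be rescaled, each statement below may be applied with a constant $C$ in place of $1$.

\subsection{A few general properties}\label{general}

(A) If $g:Y\lo W$ is $\epsilon$-soft with respect to $d$ and $f:X\lo Y$ is $\epsilon$-soft with respect to $g^*d$, then $gf$ is $2\epsilon$-soft: lift first through $g$ and then through $f$. The same holds for $\epsilon$-connected maps and for $\epsilon$-equivalences.

(B) For a compact polyhedral pair $(P,Q)$ there are retractions $P\times I\lo P\times0\cup Q\times I$ that change the $P$-coordinate arbitrarily little. So homotopies extend from $Q$ to $P$ with an arbitrarily small increase in the size of the tracks. Apply this to $(P\times I,\,P\times\partial I\cup Q\times I)$. We find that an $\epsilon$-homotopy which on $Q$ runs along a path and back along the same path can be replaced by a $C\epsilon$-homotopy rel $Q$ with the same ends.

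Hence problems may be deformed. Let $(\gamma_t,\alpha_t)$ be a continuous family of problems for maps $f_t$, where $f_t$ and $\alpha_t$ are $\epsilon$-homotopies. If $(\gamma_1,\alpha_1)$ has an $\epsilon$-solution $\beta_1$, then $(\gamma_0,\alpha_0)$ has a $C\epsilon$-solution. Indeed, extend $\gamma_t$ to a homotopy $\beta_t$ ending at $\beta_1$, and use the homotopy $f_0\beta_0\simeq f_1\beta_1\simeq\alpha_1\simeq\alpha_0$. In particular, a map $\epsilon$-homotopic to an $\epsilon$-connected map is $C\epsilon$-connected. Also, in solving a problem we may move $\gamma$ by a homotopy whose tracks have small images under $f$.

We may always assume that $\dim Q<n$, by deleting from $P$ and $Q$ the interiors of the $n$-simplexes of $Q$.

(C) Let $s:X\lo J$ be a map from a metrizable space to a CW complex with a pseudometric. Then there is an open cover $\U$ of $X$ such that $s\beta$ and $s\beta'$ are $1$-homotopic whenever $\beta$ and $\beta'$ are $\U$-close. To see this, define a map into $J$ by $(x,y,0)\mapsto s(x)$, $(x,y,1)\mapsto s(y)$ and $(x,x,t)\mapsto s(x)$, and extend it over a neighborhood in $X\times X\times I$. For $(x,y)$ near the diagonal this gives paths of diameter $\leq1$.

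(D) In a CW complex of $\dim\leq n+2$ whose closed cells have diameter $\leq\epsilon$, every map of a $k$-ball is $C\epsilon$-homotopic, rel the preimage of the $k$-skeleton, to a map into the $k$-skeleton. The reason is that pushing a map off an open cell moves points only within the closure of that cell.

\subsection{A standard form near a retract}\label{standard}

Let $s:X\lo J$ be as in (C), and let $S\subset X$ be a closed neighborhood retract with retraction $\pi$. Suppose that $s|S$ is $\epsilon$-homotopic to a map $a$. By (C), near $S$ there is an $(\epsilon+1)$-homotopy $s\simeq s\pi\simeq a\pi$. Taper it off with a Urysohn function. We see that $s$ can be changed, by an $(\epsilon+1)$-homotopy supported in any given neighborhood of $S$, so that $s=a\pi$ on a closed neighborhood of $S$.

\subsection{Improving connectivity in the top dimension}

\begin{lemma}\label{top}
Let $X$ be a N\"obeling manifold and $F$ a $Z$-set in $X$. Let $K$ be a simplicial complex of $\dim\leq n$ with at most $\kappa$ simplexes, all of diameter $\leq1$ in some pseudometric. Then every $1$-equivalence $f:X\lo K$ is $C$-close to a $C$-connected map $r$ with $r|F=f|F$.
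\end{lemma}
\pf{Proof} Let $T=K\times\partial I\cup K^{(n-1)}\times I$, the $n$-skeleton of $K\times I$. We construct $g:K\lo X$ and $\Phi:T\lo K$ with $\Phi(z,0)=fg(z)$ and $\Phi(z,1)=z$, so that $\Phi(T\cap(\Delta\times I))$ has diameter $\leq C$ for every simplex $\Delta$. Suppose they are defined over $\partial\Delta$. The map $\Phi$ on the ball $\partial\Delta\times I\cup\Delta\times1$, together with $g|\partial\Delta$, is a problem for $f$. If $\dim\Delta<n$, a $1$-solution defines $g$ and $\Phi$ over $\Delta$. If $\dim\Delta=n$, take for $g|\Delta$ a lift given by $1$-softness.

By Proposition \ref{univ} and (C) there is a closed embedding $e:K_m\lo X$ missing $F$ with $fe$ $1$-homotopic to $fg\iota$. By \ref{standard}, $f$ is $2$-homotopic rel $F$ to a map $f_1$ which equals $fg\iota\pi$ on a closed neighborhood $N$ of $e(K_m)$. Here $N\cap F=\emptyset$ and $\pi:N\lo K_m$ satisfies $\pi e=\id$. Let $u:X\lo I$ be $1$ on $e(K_m)$ and $0$ off $\Int N$, and put $\lambda=(\iota\pi,u):N\lo K\times I$.

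Choose a closed ball inside each open $(n+1)$-cell of $K\times I$. These balls form a discrete family. Since $\dim N\leq n$, we can redefine $\lambda$ on the preimage of each ball so that it takes values in the boundary sphere. Composing with the radial retractions, we get a map $\lambda':N\lo T$. It agrees with $\lambda$ on $\lambda^{-1}(T)$, and $\lambda'(x)$ lies in the same closed cell as $\lambda(x)$. Define $r=\Phi\lambda'$ on $N$ and $r=f_1$ elsewhere. Then $r$ is continuous and $C$-close to $f$, $r|F=f|F$, and $re=\iota$.

Let $(\gamma,\alpha)$ be a problem for $r$ with $\dim Q<n$. Take $\gamma':Q\lo K^{(n-1)}$ $1$-homotopic to $f\gamma$. There is a $C$-homotopy
$$f\gamma\simeq\gamma'\simeq\iota\gamma'\simeq fg\iota\gamma'\simeq fe\gamma'.$$
Since $f$ is $1$-soft and $\dim(Q\times I)\leq n$, there is a homotopy from $\gamma$ to $e\gamma'$ whose tracks have images of diameter $\leq C$ under $f$, and hence under $r$. By (B) we may assume that $\gamma=e\gamma'$, so that $\alpha|Q=\iota\gamma'$. Extend the linear homotopy $\iota\gamma'\simeq\gamma'$ to a $2$-homotopy from $\alpha$ to a map $\alpha'$. Then $e\alpha'$ is a lift, and $re\alpha'=\iota\alpha'\simeq\alpha'\simeq\alpha$. On $Q$ this homotopy runs along a path and back, so $e\alpha'$ is a $C$-solution. \eop

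\subsection{Trading cells}

A {\em good cone} is a cone over a ball of $\dim\leq n$ or over a sphere of dimension $n$ or $n+1$. Cones are attached along maps of their bases.

\begin{lemma}\label{trade}
Let $w:J\lo K$ be a simplicial map between complexes of $\dim\leq n$ with at most $\kappa$ simplexes. Suppose that, for a pseudometric $\rho$ on $K$, the simplexes of $K$ have diameter $\leq1$ and $w$ is $1$-connected. Then there are CW complexes $J=J_0\subset J_1\subset\dots\subset J_{n+3}$ and an extension $p:J_{n+3}\lo K$ of $w$ such that

{\rm (a)} $J_{k+1}$ is obtained from $J_k$ by attaching at most $\kappa$ good cones of $p^*\rho$-diameter $\leq C$;

{\rm (b)} $p$ is $1$-connected with respect to every pseudometric on $K$.
\end{lemma}
\pf{Proof} For $0\leq k\leq n+1$ we construct CW pairs $(D_k,J_k)$, increasing with $k$, of $\dim\leq n+2$ and with at most $\kappa$ cells. They come with compatible retractions $p:D_k\lo K$ such that:

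(1) there is a homotopy from $\id_{D_k}$ to $p$ along whose tracks $p$ is constant;

(2) all closed cells have diameter $\leq C$;

(3) the cells of $D_k\setminus J_k$ have dimension $\geq k$;

(4) $p|J_k$ is $C$-connected.

\noindent For $D_0$ take the mapping cylinder of $w$.

Let $k\leq n$, and let $e$ be a $k$-cell of $D_k\setminus J_k$ with characteristic map $\chi:B^k\lo D_k$. By (3), $\chi(\partial B^k)\subset J_k$. By (4), $\chi|\partial B^k$ extends to $a:B^k\lo J_k$ with $pa$ $C$-homotopic to $p\chi$ rel $\partial B^k$. By (1) and (B), $a$ and $\chi$ are $C$-homotopic rel $\partial B^k$ in $D_k$. Using (D), assume that $a$ maps into $J_k^{(k)}$ and the homotopy into $D_k^{(k+1)}$. Regard the homotopy as a map $H$ of a $(k+1)$-ball which equals $a$ and $\chi$ on the two boundary hemispheres.

Attach to $D_k$ a $(k+2)$-ball along one hemisphere of its boundary by means of $H$. The other hemisphere becomes a new $(k+1)$-cell $b_e$, bounded by $a$ and $\chi$. Extend $p$ by first projecting the $(k+2)$-ball along parallel segments onto the attached hemisphere. Do this for all $e$ to obtain $D_{k+1}$, and put $J_{k+1}=J_k\cup\bigcup_e(e\cup b_e)$.

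Properties (1), (2) and (3) are clear. The cells $e$ and $b_e$ together form a $(k+1)$-ball attached to $J_k$ along a boundary hemisphere by $a$. In other words, they form a cone over $B^k$. So (a) holds for this step. Moreover, $J_{k+1}$ deformation retracts onto $J_k$ by a $C$-homotopy, and (4) follows from (B).

All cells of $D_{n+1}\setminus J_{n+1}$ have dimension $n+1$ or $n+2$, so they are good cones. Let $J_{n+2}$ be $J_{n+1}$ together with the $(n+1)$-cells, and let $J_{n+3}=D_{n+1}$. To prove (b), use (1) to move the map $\gamma$ of a given problem into $K$ without changing $p\gamma$. After that $\alpha$ is its own lift. By (B) the original problem has an $\epsilon$-solution for every $\epsilon>0$ and every pseudometric. \eop

\subsection{Layers around a polyhedron}\label{layers}

\begin{lemma}\label{layer}
Let $S$ be a compact polyhedron in a N\"obeling manifold $X$, let $N$ be a closed neighborhood of $S$ and let $\pi:N\lo S$ be a retraction. Fix a metric on $S$ and give $S\times I$ the maximum metric. For all $0<t<1/4$ and $\theta>0$ there are maps $u:X\lo I$ and $q:X\lo X$ such that

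{\rm (a)} $u=0$ off $\Int N$;

{\rm (b)} every problem $(\gamma,\alpha)$ for $(\pi,u):N\lo S\times I$ with $\alpha(P)\subset S\times[t,1]$ has a lift $\beta$ with $(\pi,u)\beta$ $\theta$-close to $\alpha$;

{\rm (c)} $q$ fixes the points where $u<3t$, $q(N)\subset N$, $uq\leq4t$, and $\pi q$ is $\theta$-close to $\pi$ on $N$.
\end{lemma}
\pf{Proof} Choose $0<\theta_0<\dots<\theta_n\leq\min(\theta,t)/4$ so that $6\theta_k\leq\theta_{k+1}$ and every subset of $S$ of diameter $\leq3\theta_k$ contracts within a set of diameter $\leq\theta_{k+1}/2$. Let $\eta=1/m\leq\theta_0/10$ with $m$ an integer. We construct open sets $\Int N=O_0\supset O_1\supset\dots\supset O_m\supset S$ with $\cl O_{j+1}\subset O_j$, and maps $q_j:X\lo X\setminus O_{j+1}$, such that:

(1) $q_j$ is the identity off $O_j$, $q_j(O_j)\subset O_j$, and $\pi q_j$ is $\eta$-close to $\pi$ on $O_j$;

(2) every map $\gamma$ of a sphere of $\dim<n$ into $O_{j+1}$ is homotopic to $\pi\gamma$ inside $O_j$ through maps whose compositions with $\pi$ are $\eta$-close to $\pi\gamma$.

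Given $O_j$, take open sets $G'\supset S$ and $G$ with $\cl G'\subset G$ and $\cl G\subset O_j$. On $\cl G'$ let $q_j$ be a closed embedding near the inclusion whose image misses $S$ (Proposition \ref{univ}). Off $G$ let it be the identity. By Proposition \ref{lift} this can be done so that $q_j$ extends to a map as close to $\id_X$ as we like. In particular we can ensure that (1) holds and that $q_j(X\setminus G')$ has positive distance from $S$. Then $q_j(X)$ misses every sufficiently small neighborhood $O_{j+1}$ of $S$. For small $O_{j+1}$ the retraction $\pi$ is close to the inclusion on $O_{j+1}$, and Proposition \ref{lift} gives (2).

Let $u$ be the average of $m$ Urysohn functions, the $j$-th of which is $1$ on $O_{j+1}$ and $0$ off $O_j$. Then $u\geq j\eta$ on $O_j$ and $u\leq j\eta$ off $O_j$. This gives (a), and (c) holds for $q=q_j$ with $3t\leq j\eta<(j+1)\eta\leq4t$. Considering the points $q_j(z)$, $z\in S$, we see that every point of $S\times I$ is within $\eta$ of the image of $(\pi,u)$. We also claim:

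\smallskip
(3) Let $\gamma$ map a sphere of $\dim<n$ into $N$. Suppose that $u\gamma$ has values in $[t',t'']\subset(\eta,1]$ and that $\pi\gamma$ is null-homotopic in $E\subset S$. Then $\gamma$ extends to a map of the ball into $N$ on which $\pi$ stays within $2\eta$ of $E$ and $u$ stays in $[t'-2\eta,t''+2\eta]$.
\smallskip

Indeed, take the largest $j$ with $(j+1)\eta<t'$. Then $\gamma$ maps into $O_{j+1}$. The homotopy in (2), followed by the null-homotopy in $E$, is an extension into $O_j$, where $u\geq t'-2\eta$. Now take the least $l$ with $l\eta>t''$. If $l\geq m$, we are done. Otherwise $\gamma$ misses $O_l$, and we compose the extension with $q_l$. This keeps $\gamma$ fixed, keeps the image in $O_j$, and makes $u\leq(l+1)\eta\leq t''+2\eta$.

To prove (b), triangulate $(P,Q)$ so that the images of the simplexes under $\alpha$ have diameter $\leq\theta_0$. We extend $\gamma$ over the skeleta so that $(\pi,u)\beta$ is $\theta_k$-close to $\alpha$ on $P^{(k)}$. Vertices were dealt with above. The boundary of a $(k+1)$-simplex has image under $(\pi,u)\beta$ of diameter $\leq3\theta_k$, lying at levels $\geq t-\theta_k>\eta$. By (3) we can extend over the simplex with image of diameter $\leq\theta_{k+1}/2+4\eta$. The distance from $\alpha$ is then at most $\theta_{k+1}/2+4\eta+2\theta_k\leq\theta_{k+1}$. \eop

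\section{Proof of Theorem \ref{soft}}\label{sec4}

\begin{proposition}\label{cones}{\bf (Absorbing Cones)}
Let $X$ be a N\"obeling manifold and $F$ a $Z$-set in $X$. Let $J'$ be a CW complex with a pseudometric, obtained from a subcomplex $J$ by attaching at most $\kappa$ good cones. Let $s:X\lo J$ be $1$-connected. Then there is a $C$-connected map $s':X\lo J'$ with $s'|F=s|F$ such that, for every $x\in X$, either $s'(x)$ is within $C$ of $s(x)$, or $s'(x)$ lies in one of the closed cones and $s(x)$ is within $C$ of that cone.
\end{proposition}

We first deduce the theorem from this proposition.
\medskip

\pf{Proof of Theorem \ref{soft}} Let $d\geq\rho$ be a pseudometric on $Y$, to be specified at the end. None of the constants will depend on it. Apply Proposition \ref{complex} to $(Y,d)$ to get $K$, $\phi$ and $\psi$. We write $d$ and $\rho$ also for their pull-backs to $K$ and to spaces mapped to $K$. Since $(\phi\psi)^*\rho\leq\rho+2$, property (A) shows that $\psi f$ is a $C$-equivalence with respect to $\rho$. Lemma \ref{top} gives a map $r:X\lo K$ which equals $\psi f$ on $F$ and which, with respect to $\rho$, is $C$-connected and $C$-close to $\psi f$.

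Next we replace $X$ by a complex at a much finer scale. Let $C_1$ be the constant of Lemma \ref{top}. By (C) there is a pseudometric $d'\geq r^*d$ on $X$ such that maps into $X$ which are $(C_1+1)$-close with respect to $d'$ become $1$-homotopic with respect to $d$ after composition with $r$. Apply Proposition \ref{complex} to $(X,d')$, and then Lemma \ref{top} to the resulting $1$-equivalence. We obtain a complex $J$ and maps $j:J\lo X$ and $s:X\lo J$ such that $s$ is $C_1$-connected with respect to $j^*d'$ and $js$ is $(C_1+1)$-close to $\id_X$.

Subdivide $J$ and let $w:J\lo K$ be a simplicial approximation of $rj$. With respect to $d$, the map $s$ is $C$-connected and $ws$ is $C$-homotopic to $r$. By (B), $ws$ is $C$-connected with respect to $\rho$. So is $w$. Indeed, given a problem $(\gamma,\alpha)$ for $w$, the connectedness of $s$ lets us deform $\gamma$ by a $C$-homotopy to a map of the form $s\gamma'$. We then solve the resulting problem for $ws$.

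Lemma \ref{trade}, applied with $\rho$, gives $J=J_0\subset\dots\subset J_{n+3}$ and $p:J_{n+3}\lo K$. Apply Proposition \ref{cones} $n+3$ times, with the pseudometric $d$. We get a map $s_*:X\lo J_{n+3}$ which is $C$-connected with respect to $d$ and equals $s$ on $F$. The cones have $\rho$-diameter $\leq C$ and $\rho\leq d$, so $s_*$ is $C$-close to $s$ with respect to $\rho$.

Put $g'=\phi ps_*:X\lo Y$. By (A) and Lemma \ref{trade}(b), $g'$ is $C$-soft with respect to $d$. In the sequence
$$g',\quad \phi ws,\quad \phi r,\quad \phi\psi f,\quad f$$
consecutive maps are $C$-close with respect to $\rho$, and on $F$ they are $C$-close with respect to $d$. Now choose $d$ so large that Proposition \ref{lift} applies in the following two steps. First, it extends $f|F$ to a map $g$ very close to $g'$, in particular $1$-close with respect to $\rho$. Second, it shows that a map this close to $g'$ is $\V$-soft. The map $g$ is as required. \eop

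\pf{Proof of Proposition \ref{cones}} Denote the attaching maps by $a_i:S_i\lo J$.

\medskip\noindent{\bf Passing to cylinders.} Cut from each cone a neighborhood of its vertex of small diameter. If $S_i$ is the $(n+1)$-sphere, also replace it by the $n$-skeleton of a fine triangulation. What remains is $J$ with cylinders attached along their bottoms. The space $J'$ is recovered from it by adding small cones over balls and small cells of dimension $>n$, so the inclusion of the remaining space in $J'$ is $1$-connected. By (A) we may therefore assume that
$$J'=J\cup\bigcup_i S_i\times I,$$
where the $S_i$ are compact polyhedra of $\dim\leq n$ and $(z,0)$ is identified with $a_i(z)$.

\medskip\noindent{\bf Constructing $s'$.} Since $s$ is $1$-connected, there are maps $S_i\lo X$ whose compositions with $s$ are $1$-homotopic to the $a_i$. By Proposition \ref{univ} and (C) we may assume that they form a closed embedding of the topological sum of the $S_i$ which misses $F$, at the price of getting $2$-homotopies. Identify each $S_i$ with its image. By \ref{standard}, after a $3$-homotopy of $s$ rel $F$ we have $s=a_i\pi_i$ on $N_i$. Here $\{N_i\}$ is a discrete family of closed neighborhoods of the $S_i$ missing $F$, and $\pi_i:N_i\lo S_i$ are retractions. By (B) the new $s$ is $C$-connected.

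Choose $0<t_i<1/4$ so that every segment $z\times[0,4t_i]$ has diameter $\leq1$ in $J'$. Choose $0<\theta_i<t_i/2$ so that $\theta_i$-close maps into $S_i\times I$ are homotopic, rel the set where they agree, by a homotopy which is linear in the $I$-coordinate and is a $1$-homotopy in $J'$. Let $u_i$ and $q_i$ be given by Lemma \ref{layer} for $t_i$ and $\theta_i$. Define
$$s'=(\pi_i,u_i)\ \hbox{ on }N_i,\qquad s'=s\ \hbox{ off }\bigcup N_i .$$
This map is continuous, agrees with $s$ on $F$, and is as close to $s$ as required. It remains to show that it is $C$-connected.

Let $L=J\cup\bigcup S_i\times[0,4t_i]$. Let $c_\tau:L\lo L$, $\tau\in I$, be the $1$-homotopy that shrinks the segments, with $c_0=\id$ and $c_1(L)=J$. On $X_0=(s')^{-1}(L)$ we have $c_1s'=s$. Let $q:X\lo X$ equal $q_i$ on $N_i$ and the identity elsewhere. By Lemma \ref{layer}(c), $q(X)\subset X_0$, and $sq$ is $1$-homotopic to $s$ rel the fixed points of $q$.

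\medskip\noindent{\bf Solving a problem.} Let $(\gamma,\alpha)$ be a problem for $s'$. The compact set $\alpha(P)$ meets only finitely many of the sets $S_i\times(0,1]$. Triangulate $(P,Q)$ so finely that every simplex whose image meets $S_i\times[2t_i,1]$ is mapped into $S_i\times(t_i,1]$. Let $P_1$ be the union of these simplexes, over all $i$. Let $P_0$ be the union of the other simplexes.

By Lemma \ref{layer}(b), $\gamma|Q\cap P_1$ extends to $\beta_1:P_1\lo X$ such that $\alpha|P_1$ is $1$-homotopic to $s'\beta_1$ rel $Q\cap P_1$. On the $i$-th cylinder this homotopy changes the $I$-coordinate by less than $t_i/2$. Extend it over $P$ rel $Q$ as in (B). After this $2$-homotopy we have
$$\alpha|P_1=s'\beta_1,\qquad \alpha(P_0)\subset J\cup\bigcup S_i\times[0,3t_i).$$

We are left with the problem $(\gamma_0,\alpha|P_0)$, where $\gamma_0$ is the restriction of $\gamma\cup\beta_1$ to $Q_0=P_0\cap(Q\cup P_1)$. On the image of $\gamma_0$ we have $u_i<3t_i$ for all $i$. So this image lies in $X_0$ and is fixed by $q$. The pair $(\gamma_0,c_1\alpha|P_0)$ is a problem for $s$, and it has a $C$-solution $\beta$. Then $q\beta$ is again a $C$-solution, and it takes values in $X_0$. Apply (B) to the maps $c_\tau s'|X_0$ and the problems $(\gamma_0,c_\tau\alpha|P_0)$. We obtain a $C$-solution $\beta_0$ of $(\gamma_0,\alpha|P_0)$ for $s'$. The maps $\beta_0$ and $\beta_1$ together form a $C$-solution of the original problem. \eop

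\end{document}
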